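\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Book}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbf C}

\title{Short proofs of long-range order on critical books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duminil-Copin, Garban and Tassion showed that critical Potts and Fortuin--Kasteleyn models with $1\le q\le4$ are ordered along a line on which sufficiently many half-planes are glued. They also showed that three half-planes suffice for the Ising model if the coupling on the line is strong. We give short proofs of both results. The first is a renormalization with a fixed ratio between scales, whose only planar estimate is the Russo--Seymour--Welsh bound. The second is a Peierls argument, which uses neither renormalization nor random currents.
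\end{abstract}

\maketitle

\section{Introduction}

Take $N$ copies of the lattice half-plane $\HH:=\Z\times\{0,1,2,\dots\}$ and identify their bottom lines. The resulting graph is the \emph{book} $\Book_N$. The copies are its \emph{pages}, and their common line $\Z$ is its \emph{spine}. We write $\Lambda_n$ for the union over all pages of $[-n,n]\times[0,n]$.

Two pages form the plane, where the Potts models with at most four colours have no spontaneous magnetization at criticality \cite{DST17}. It was proved in \cite{DGT20} that adding pages creates one. The purpose of this note is to give a simpler derivation of this fact.

\subsection{Potts model on the book.}
Let $q\ge2$ be an integer and $\beta_c:=\log(1+\sqrt q)$. The critical Potts model gives a configuration $\sigma$ with values in $\{1,\dots,q\}$ the weight
\[
\exp\Big(\beta_c\sum_{xy}J_{xy}\mathbf 1[\sigma_x=\sigma_y]\Big),
\]
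where the sum is over edges, $J_{xy}=J$ on the spine, and $J_{xy}=1$ elsewhere. Let $m_N(q,J)$ be the probability that $\sigma_0=1$, minus $1/q$, under the infinite-volume measure on $\Book_N$ with boundary colour $1$. The phase transition is called \emph{first-order} when $m_N(q,J)>0$.

\begin{theorem}\label{thm:Potts}
There is $N_0<\infty$ such that $m_N(q,1)>0$ for all $N\ge N_0$ and all $q\in\{2,3,4\}$.
\end{theorem}

For the Ising model, a strong coupling on the spine brings the number of pages down to three.

\begin{theorem}\label{thm:Ising}
We have $m_3(2,J)>0$ for all sufficiently large $J$.
\end{theorem}

\subsection{Fortuin--Kasteleyn percolation on the book.}
Let $q\ge1$ be real and $p_c:=\sqrt q/(1+\sqrt q)$. Set $p_e=\lambda$ for edges of the spine and $p_e=p_c$ for the others. The free FK measure on a finite subgraph $G$ of $\Book_N$ is
\[
\PP_{G,\lambda}[\omega]\propto q^{\#\text{clusters of }\omega}\prod_{e}p_e^{\omega_e}(1-p_e)^{1-\omega_e},\qquad \omega\in\{0,1\}^{E(G)}.
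\]
The infinite-volume measures with free and wired boundary conditions are denoted by $\PP^0_{\Book_N,\lambda}$ and $\PP^1_{\Book_N,\lambda}$. See \cite{Gri06} for background.

\begin{theorem}\label{thm:FK}
For each $q\in[1,4]$ there is $N_0<\infty$ such that, for all $N\ge N_0$ and all $\lambda\in[0,1)$,
\[
\PP^1_{\Book_N,\lambda}[0\longleftrightarrow\infty]\ge\PP^0_{\Book_N,\lambda}[0\longleftrightarrow\infty]>0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Potts}]
The Edwards--Sokal coupling gives $m_N(q,1)=\frac{q-1}q\,\PP^1_{\Book_N,p_c}[0\leftrightarrow\infty]$. Take the largest of the three values of $N_0$ in Theorem~\ref{thm:FK}.
\end{proof}

\subsection{Earlier work and ideas of the proofs.}
Ordering on books was predicted in \cite{Car91,ITB91,SMP10} and established in \cite{DGT20}. Theorems~\ref{thm:Potts} and~\ref{thm:FK} are Theorems~1 and~4 of \cite{DGT20}, and Theorem~\ref{thm:Ising} is the bound written $N^*(2)\le3$ there. We also recover the general criterion of that paper (Remark~\ref{rem:exponent}). We do not revisit its lower bounds on the number of pages, its two-page result for $q>2$, or its factorization theorem. None of its results is used below.

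The proof of Theorem~\ref{thm:FK} keeps the overlapping blocks of \cite{DGT20,DGT20a} and their idea of bridging over a bad block. This scheme goes back to Newman and Schulman \cite{NS86}. We make two changes.
\begin{itemize}
\item The size of a cluster is measured by the classical \emph{recursive majority} function instead of by its density. Two recursive majorities always intersect, and the notion does not degrade from one scale to the next. Decreasing density thresholds and growing scale ratios are therefore unnecessary.
\item An open arc is attached to the large clusters \emph{through its own endpoints}. The induction hypothesis says that a given point of the spine is very likely to join a large cluster on either prescribed side. Conditioning on the innermost arc, as in Russo's lowest-crossing argument \cite{Rus78}, preserves this estimate for its endpoints. One arc is then enough. This replaces the second-moment estimate, the quasi-multiplicativity and the multi-scale bridging of \cite{DGT20}.
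\end{itemize}

For Theorem~\ref{thm:Ising}, the difficulty is to compare each page with a half-plane whose boundary is wired. This is done in \cite{DGT20} with random currents inside the renormalization. We observe that for the probability of a spin contour, the comparison is simply Griffiths' inequality. We then sum over contours scale by scale, in the spirit of Fr\"ohlich and Spencer \cite{FS82}. The monotonicity of the weights of Ising lines, and the BK-type inequality that they satisfy, are classical \cite{Aiz82,PV97}. Lemma~\ref{lem:decouple} is a version of the latter which remembers that the lines are disjoint.

\subsection*{Organization of the paper.}
Section~\ref{sec:2} states a criterion for percolation and deduces Theorem~\ref{thm:FK} from it. Section~\ref{sec:3} proves the criterion, which completes the proofs of Theorems~\ref{thm:Potts} and~\ref{thm:FK}. Section~\ref{sec:4} proves Theorem~\ref{thm:Ising} and is independent of the previous two.

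\section{Preliminaries and a criterion for percolation on the book}\label{sec:2}

\subsection{Standard tools.}
We use the following properties of FK measures with $q\ge1$ \cite[Chapters~3 and~4]{Gri06}. They satisfy the FKG inequality and the spatial Markov property, and they increase stochastically with the edge-weights and with the wiring of vertices. In particular, for $H\subset G$,
\begin{equation}\label{eq:CBC}
\text{given the edges outside $H$, the measure $\PP_{G,\lambda}$ dominates $\PP_{H,\lambda}$ on $H$.}
\end{equation}

We also use the Russo--Seymour--Welsh bound of \cite[Theorems~3 and~4]{DST17}. For $q\in[1,4]$ and $a\in\{3,6\}$, there is $c=c(q)>0$ such that for every $n\ge1$, under the free critical measure on $[-n,(a+1)n]\times[-n,2n]\subset\Z^2$,
\begin{equation}\label{eq:RSW}
[0,an]\times[0,n]\text{ has an open horizontal crossing with probability at least }c.
\end{equation}

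\subsection{The criterion.}
An \emph{$(r,R)$-arc} is an open self-avoiding path in one page, contained in $\Lambda_R\setminus\Lambda_r$, which joins the negative half of the spine to the positive half and meets the spine only at its endpoints.

\begin{proposition}\label{prop:criterion}
Let $q\ge1$ and $N\ge1$. Suppose that there are $\lambda_0<1$ and an integer $\rho\ge2$ such that
\begin{equation}\label{eq:hyp}
\PP_{\Lambda_{\rho r},\lambda_0}[\text{there is no $(r,\rho r)$-arc}]\le\frac1{40\rho}\qquad\text{for every integer }r\ge1.
\end{equation}
Then $\PP^0_{\Book_N,\lambda}[0\leftrightarrow\infty]$ tends to $1$ as $\lambda$ tends to $1$.
\end{proposition}

\begin{remark}\label{rem:exponent}
Proposition~7 of \cite{DGT20} assumes that the disconnection exponent $\alpha(q,N)$ exceeds $1$. In that case the probability in \eqref{eq:hyp}, with $\lambda_0=p_c$, is $O(\rho^{-\alpha})$ uniformly in $r$ for some $\alpha>1$, so \eqref{eq:hyp} holds for large $\rho$. That proposition therefore follows from Proposition~\ref{prop:criterion}. So do the consequences drawn from it there, such as the bound of four pages for Bernoulli percolation.
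\end{remark}

\subsection{Proof of Theorem~\ref{thm:FK} given Proposition~\ref{prop:criterion}.}
We first check \eqref{eq:hyp} with $\rho=4$ and $\lambda_0=p_c$. For $u<N$, condition on the edges off the spine in pages $1,\dots,u-1$. These edges determine whether those pages contain an arc. Pages $u$ and $N$ of $\Lambda_{4r}$ form the square $[-4r,4r]^2$. By \eqref{eq:CBC}, \eqref{eq:RSW} and FKG, with conditional probability at least $c^3$ the three rectangles
\[
[-3r,-2r]\times[0,3r],\qquad[-3r,3r]\times[2r,3r],\qquad[2r,3r]\times[0,3r]
\]
of page $u$ are crossed lengthwise, which produces an $(r,4r)$-arc. The probability in \eqref{eq:hyp} is thus at most $(1-c^3)^{N-1}$, which is less than $1/160$ for large $N$. Hence there are $N_1$ and $\lambda_1<1$ with $\PP^0_{\Book_{N_1},\lambda_1}[0\leftrightarrow\infty]>0$.

It remains to trade the large edge-weight on the spine for extra pages, as in \cite{DGT20}. Let $N\ge N_1+2m$. Keep the first $N_1$ pages. In the next $2m$ pages, keep only the three-edge paths $(x,0),(x,1),(x+1,1),(x+1,0)$, with $x$ even in $m$ of the pages and $x$ odd in the other $m$. Delete the remaining pages. These deletions can only lower the measure.

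Each edge of the spine is now in parallel with $m$ paths, and all these paths have disjoint interiors. By the series and parallel laws \cite[Chapter~3]{Gri06}, the edge and its paths act as a single edge of weight at least $1-(1-p')^m$, where $p'>0$ depends only on $q$. For large $m$ this exceeds $\lambda_1$, whatever the value of $\lambda$. \qed

\section{Proof of Proposition~\ref{prop:criterion}}\label{sec:3}

In this section $L:=5\rho$ and $\lambda\ge\lambda_0$. We omit $\lambda$ from the notation.

\subsection{Thick clusters and good blocks.}
A \emph{$k$-cell} is an interval $I^k_i:=[iL^k,(i+1)L^k)$ of the spine, with $i\in\Z$. Each $(k+1)$-cell is made of $L$ $k$-cells, called its \emph{children}.

\begin{definition}[thick set]
A set of vertices is \emph{thick} in a $0$-cell if it contains that cell. It is thick in a $(k+1)$-cell if it is thick in more than half of its children.
\end{definition}

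By induction on $k$, a set which is thick in a $k$-cell has at least $2^k$ points, and two sets which are thick in the same cell intersect.

\begin{definition}[good block]
The \emph{block} $B^k_i$ is the subgraph of $\Book_N$ induced by the vertices with abscissa in $I^k_{i-1}\cup I^k_i$ and height at most $L^k$. It is \emph{good} if one of its clusters is thick in both $I^k_{i-1}$ and $I^k_i$, and \emph{bad} otherwise. Set
\[
u_k:=\PP_{B^k_0}[B^k_0\text{ is bad}],\qquad\delta_k:=u_0+\dots+u_k.
\]
\end{definition}

Being good is an increasing event. Since consecutive blocks share a cell,
\begin{equation}\label{eq:chain}
\text{a run of consecutive good blocks has a cluster which is thick in all their cells.}
\end{equation}

\subsection{Anchoring and bridging.}
Fix $k\ge0$ and write $B:=B^{k+1}_0$. It contains $2L$ $k$-cells, and the blocks $B^k_i$ with $|i|<L$. For a vertex $y$ on the spine of $B$, let $B^+(y)$ be the part of $B$ with abscissa at least $y$, and $B^-(y)$ the part with abscissa at most $y$. These two cases are exchanged by the reflection $x\mapsto-1-x$, which preserves the cells.

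\begin{lemma}[Anchoring]\label{lem:anchor}
Let $H=B^+(y)$ or $H=B^-(y)$. With $\PP_H$-probability at least $1-2L\delta_k$, the cluster of $y$ is thick in every $k$-cell contained in $H$.
\end{lemma}

\begin{proof}
Take $H=B^+(y)$. For each $j\le k$, list from left to right the $j$-cells contained in $H$, and select the first $2L$ of them (all of them if there are fewer). Two consecutive selected $j$-cells define a block contained in $H$. By \eqref{eq:CBC} and a union bound, all these blocks, for all $j\le k$, are good with probability at least $1-2L\delta_k$. Assume that they are.

The cluster of $y$ is thick in the first $0$-cell, which is $\{y\}$. If it is thick in the first $j$-cell, then by \eqref{eq:chain} it is thick in all the selected $j$-cells. These include the children of the first $(j+1)$-cell, if there is one, because fewer than $L$ $j$-cells of $H$ lie to its left. So the cluster is thick in that cell too. The claim follows by induction, since every $k$-cell of $H$ is selected.
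\end{proof}

For $|i|<L$, let $E_i$ be the event that $B$ is good after all the edges of $B^k_i$ have been closed.

\begin{lemma}[Bridging]\label{lem:bridge}
For every $|i|<L$, we have $\PP_B[E_i^c]\le\frac1{40\rho}+4NL\delta_k$.
\end{lemma}

\begin{proof}
Since $2\rho<L/2$, it is enough to find a connected set which uses no edge of $B^k_i$ and is thick in all but at most $2\rho$ of the $k$-cells of $B$. If $i\le-L+\rho$, Lemma~\ref{lem:anchor} applied to $B^+((i+1)L^k)$ provides one with probability at least $1-2L\delta_k$. The case $i\ge L-\rho$ is symmetric.

In the remaining case, the translate of $\Lambda_{\rho L^k}$ centred at $iL^k$ is contained in $B$. Call \emph{arc} an $(L^k,\rho L^k)$-arc translated in the same way. Arcs avoid $B^k_i$. By \eqref{eq:hyp} and \eqref{eq:CBC}, the probability that there is no arc is at most $1/(40\rho)$. By a union bound over the pages, it suffices to prove that for each $u$,
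\begin{equation}\label{eq:onepage}
\PP_B[E_i^c\mid\text{page $u$ contains an arc}]\le4L\delta_k.
\end{equation}

Condition on the innermost arc of page $u$ being $\gamma$, with endpoints $x<y$. This event depends only on the set $F$ of edges of page $u$, off the spine, which lie on $\gamma$ or in the region enclosed by $\gamma$ and $[x,y]$. Condition also on the states of these edges, and let $H:=B^+(y)$.

A vertex of $F$ which is not on $\gamma$ either has all its edges in $F$, or lies on the spine strictly between $x$ and $y$ and hence outside $H$. Therefore \emph{the edge sets $F$ and $H\setminus F$ meet only at vertices of $\gamma$.} This has two consequences.
\begin{itemize}
\item Under $\PP_H$, the edges of $H\cap F$ can at most wire vertices of $\gamma$ together. Under our conditioning, all of $\gamma$ is open. So the conditional law of the edges of $H\setminus F$ dominates their law under $\PP_H$.
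\item A path in $H$ from a vertex of the spine to $y$ reaches $\gamma$ before it uses an edge of $F$.
\end{itemize}
Hence the set of spine vertices joined to $\gamma$ in $H\setminus F$ stochastically dominates the set of spine vertices joined to $y$ under $\PP_H$. By Lemma~\ref{lem:anchor}, it is thick in every $k$-cell of $B^+(y)$ with conditional probability at least $1-2L\delta_k$. The same holds for $B^-(x)$.

At most $2\rho$ $k$-cells of $B$ lie in neither $B^-(x)$ nor $B^+(y)$, and none of $\gamma$, $B^-(x)$, $B^+(y)$ contains an edge of $B^k_i$. This proves \eqref{eq:onepage}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}.}
If $B$ is bad, then some $B^k_i$ is bad by \eqref{eq:chain}, and the corresponding event $E_i$ fails. Since $E_i$ does not depend on the edges of $B^k_i$, \eqref{eq:CBC} and Lemma~\ref{lem:bridge} give
\[
u_{k+1}\le\sum_{|i|<L}u_k\,\PP_B[E_i^c]\le\Big(\frac14+8NL^2\delta_k\Big)u_k.
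\]
The block $B^0_0$ is good when its spine edge is open, so $u_0\le q(1-\lambda)$. Take $\lambda$ so close to $1$ that $u_0\le1/(64NL^2)$. By induction, $u_k\le2^{-k}u_0$ and $\delta_k\le2u_0$ for every $k$.

Finally, Lemma~\ref{lem:anchor} with $y=0$ shows that the cluster of the origin has at least $2^k$ vertices with probability at least $1-4Lu_0$. Letting $k\to\infty$, we obtain
\[
\PP^0_{\Book_N,\lambda}[0\longleftrightarrow\infty]\ge1-4Lq(1-\lambda).\tag*{\qed}
\]

\section{Book-Ising with three pages and contours}\label{sec:4}

From now on $q=2$, $N=3$, and spins take the values $\pm1$. An edge \emph{disagrees} if its endpoints have opposite spins, and a \emph{wall} is a disagreeing edge of the spine. The weight of a configuration has a factor $z:=e^{-\beta_cJ}$ for each wall and a factor $t:=e^{-\beta_c}=1-p_c$ for each other disagreeing edge.

Let $\mu$ be the Ising measure on $\Lambda_n$ with $+$ spins on $\Lambda_n\setminus\Lambda_{n-1}$. Let $\bar\mu$ be the measure on a single page of $\Lambda_n$ with, in addition, $+$ spins on the spine. We will show that $\mu[\sigma_0=-1]\to0$ as $z\to0$, uniformly in $n$.

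\subsection{Contours and Griffiths' inequality.}
Cut each face of $\Lambda_n$ into two triangles by a diagonal, which carries no interaction. A \emph{curve} is a self-avoiding path of adjacent triangles in one page, entering through one edge of the spine and leaving through another. We draw it through the midpoints of the sides that it crosses. For a curve or a family of curves $\gamma$, let $V(\gamma)$ be the set of corners of the visited triangles, and $|\gamma|$ the number of lattice edges crossed off the spine. For a family $\gamma$ of disjoint curves in one page, set
\[
w(\gamma):=t^{|\gamma|}\,\bar\mu[\sigma=+1\text{ on }V(\gamma)].
\]

Each triangle has zero or two disagreeing sides. The interfaces of $\sigma$ in a page are therefore disjoint loops and curves, and the curves pair up the walls.

A \emph{contour} is a triple $\Gamma=(\Gamma^1,\Gamma^2,\Gamma^3)$, where $\Gamma^u$ is a family of disjoint curves in page $u$, the three families pair up the same set $X$ of spine edges, and their union is connected. It \emph{occurs} if all its curves are interfaces of $\sigma$.

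If $\sigma_0=-1$, the number of walls to the left of the origin is odd. Some occurring contour then has an odd number of walls to the left of the origin. Since $|X|$ is even, \emph{this contour has walls on both sides of the origin.}

\begin{lemma}\label{lem:Griffiths}
For every contour, $\mu[\Gamma\text{ occurs}]\le z^{|X|}\,w(\Gamma^1)w(\Gamma^2)w(\Gamma^3)$.
\end{lemma}

\begin{proof}
Let $\sigma^\Gamma$ be the configuration with $+$ boundary values whose interfaces are exactly the curves of $\Gamma$. It exists because the three families have the same endpoints. The contour occurs in $\sigma$ if and only if $\sigma\sigma^\Gamma$ is constant on each visited triangle. By connectedness, this means that $\sigma\sigma^\Gamma$ is constant on $V(\Gamma)$. The bijection $\sigma\mapsto\sigma\sigma^\Gamma$ thus gives
\[
\mu[\Gamma\text{ occurs}]=z^{|X|}\,t^{|\Gamma|}\,\mu[\sigma\text{ is constant on }V(\Gamma)].
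\]
The indicators of $\{\sigma$ is constant on $V(\Gamma)\}$ and $\{\sigma=+1$ on the spine$\}$ are polynomials in the spins with nonnegative coefficients. By Griffiths' second inequality \cite{KS68}, conditioning on the second event increases the probability of the first. Under this conditioning the pages are independent with law $\bar\mu$, and the constant must be $+1$.
\end{proof}

\subsection{Decoupling the curves.}
Let $\bar\PP$ be the critical FK measure with $q=2$ on $\HH$, with wired boundary conditions on the spine and at infinity. A curve is \emph{closed} in $\omega$ if all the edges that it crosses off the spine are closed.

\begin{lemma}\label{lem:decouple}
Fix $h$ disjoint pairs of spine edges. Call $(\gamma_1,\dots,\gamma_h)$ \emph{admissible} if these are disjoint curves of one page and $\gamma_i$ joins the $i$-th pair. If $\omega_1,\dots,\omega_h$ are independent with law $\bar\PP$, then
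\[
\sum_{\gamma\text{ admissible}}w(\gamma)\le\mathbf P[\text{some admissible $\gamma$ has $\gamma_i$ closed in $\omega_i$ for every $i$}].
\]
\end{lemma}

\begin{proof}
Fix disjoint curves $\gamma_1,\dots,\gamma_{i-1}$. Let $W$ be the union of $V(\gamma_1),\dots,V(\gamma_{i-1})$ and the boundary of the page, spine included. For a curve $\eta$ which joins the $i$-th pair and is disjoint from the previous ones, set
\[
\nu(\eta):=\frac{w(\gamma_1,\dots,\gamma_{i-1},\eta)}{w(\gamma_1,\dots,\gamma_{i-1})}=t^{|\eta|}\,\bar\mu[\sigma=+1\text{ on }V(\eta)\mid\sigma=+1\text{ on }W].
\]
Let $\sigma^\eta$ equal $-1$ in the region enclosed by $\eta$ and the spine, and $+1$ elsewhere. Its restriction $\tau$ to $W$ does not depend on $\eta$. Indeed, $\sigma^\eta$ is constant on each $V(\gamma_j)$, and each $V(\gamma_j)$ meets the spine.

Let $Z$ be the total weight of the configurations of the page equal to $+1$ on $W$, counting only edges off the spine. Multiplication by $\sigma^\eta$ shows that $Z\nu(\eta)$ is the total weight of the configurations which equal $\tau$ on $W$ and have $\eta$ as an interface. These sets of configurations are disjoint for distinct $\eta$.

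The weight of $\sigma$ is the probability that all its disagreeing edges are closed in Bernoulli percolation $\omega$ of parameter $p_c$. Let $k(\omega)$ be the number of clusters avoiding $W$. At most $2^{k(\omega)}$ configurations equal $\tau$ on $W$ and are constant on clusters, and exactly $2^{k(\omega)}$ do if $\tau$ is replaced by $+1$. So for any set $\mathcal A$ of curves $\eta$,
\[
\sum_{\eta\in\mathcal A}\nu(\eta)\le\frac{\EE_{p_c}\big[2^{k(\omega)}\mathbf 1[\text{some $\eta\in\mathcal A$ is closed}]\big]}{\EE_{p_c}[2^{k(\omega)}]}\le\bar\PP[\text{some $\eta\in\mathcal A$ is closed}].
\]
The last step holds because the ratio is a probability under the FK measure wired on $W$, which dominates $\bar\PP$. Applying this to the level sets of a function $f\ge0$ gives, with $\max\emptyset=0$,
\begin{equation}\label{eq:max}
\sum_\eta\nu(\eta)f(\eta)\le\mathbf E\big[\max\{f(\eta):\eta\text{ closed in }\omega_i\}\big].
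\end{equation}

Let $P(\gamma_1,\dots,\gamma_i)$ be the probability that these curves can be completed into an admissible family with $\gamma_j$ closed in $\omega_j$ for every $j>i$. For $f(\eta)=P(\gamma_1,\dots,\gamma_{i-1},\eta)$, the right-hand side of \eqref{eq:max} is at most $P(\gamma_1,\dots,\gamma_{i-1})$. Hence $\sum w(\gamma_1,\dots,\gamma_i)P(\gamma_1,\dots,\gamma_i)$ is nonincreasing in $i$. Its values at $i=h$ and $i=0$ are the two sides of the claim.
\end{proof}

\subsection{The cost of crossing a half-annulus.}
We use two estimates on the critical planar FK measure with $q=2$, from \cite[Theorem~1 and Section~5]{DHN11}.
\begin{itemize}
\item[(a)] A rectangle of bounded aspect ratio is crossed, in either given direction, with probability bounded away from $0$ and $1$, uniformly in its size and boundary conditions.
\item[(b)] In $[-n,n]\times[0,n]$, with any boundary conditions which are free on the bottom side, the probability that the origin is connected to one of the other sides lies between $cn^{-1/2}$ and $Cn^{-1/2}$.
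\end{itemize}
Here and below, $c$ and $C$ are positive absolute constants which may change from line to line.

Let $A(r,R):=\{v\in\HH:r\le\|v\|_\infty\le R\}$, and let $S^\pm:=\pm[r,R]$ be its two feet. Let $\psi$ be the FK measure on its edges off the spine, with $S^-\cup S^+$ wired and free boundary conditions elsewhere. Write $\CC^\pm(\omega)$ for the set of vertices joined to $S^\pm$ by an open path of $A(r,R)$. Define the decreasing events
\[
D_1:=\{\omega:\CC^-(\omega)\cap\CC^+(\omega)=\emptyset\},\qquad D_2:=\{(\omega,\omega'):\CC^-(\omega)\cap\CC^+(\omega')=\emptyset\}.
\]

\begin{lemma}\label{lem:annulus}
For $R\ge8r\ge8$, we have $\psi[D_1]\le C(r/R)^{1/2}$ and $\psi\otimes\psi[D_2]\le C(r/R)^{1+c}$.
\end{lemma}

\begin{proof}
The first bound is a standard consequence of (a) and (b). In the dual model, $\psi[D_1]$ is the probability that the inner and outer sides of the half-annulus are connected, each being wired and the bottom being free. Consider instead the dual model in the whole half-box of size $R$, free on the bottom and wired on the other sides. By (a), (b) and FKG, with probability at least $cr^{-1/2}$ a given dual vertex next to the origin is connected to a dual arc in $A(r,2r)$. Condition on the innermost such arc and on the edges it encloses. By comparison of boundary conditions, the arc is connected to the outer side with probability at least $\psi[D_1]$. Thus $cr^{-1/2}\psi[D_1]\le CR^{-1/2}$ by (b).

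For the second bound, consider the scales $\ell=8^jr$ with $j\ge1$ and $3\ell\le R$. Let $T_\ell$ be the union of $[-2\ell,-\ell]\times[0,2\ell]$ and $[-2\ell,\ell]\times[\ell,2\ell]$, and let $T'_\ell$ be its mirror image in the vertical axis. Call $\ell$ \emph{clear} if $\CC^+(\omega)$ avoids $T_\ell$ and $\CC^-(\omega')$ avoids $T'_\ell$. The number $M$ of clear scales is a decreasing function of $(\omega,\omega')$.

Condition on $\CC^+(\omega)$ and $\CC^-(\omega')$. This determines $M$, as well as whether $\omega$ and $\omega'$ belong to $D_1$, which they do on $D_2$. At a clear scale, it reveals no edge of $\omega$ in $T_\ell$ and no edge of $\omega'$ in $T'_\ell$. By (a) and FKG, whatever happens at the other scales, the following holds with probability at least $c$: in $\omega$, the foot $S^-$ is joined to a horizontal crossing of $[-\ell,\ell]\times[\ell,2\ell]$, and in $\omega'$, the foot $S^+$ is joined to a vertical crossing of the same rectangle. These crossings meet, so $D_2$ fails. Therefore
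\[
\psi\otimes\psi[D_2]\le\psi\otimes\psi\big[\mathbf 1_{D_1\times D_1}(1-c)^M\big]\le\psi[D_1]^2\;\psi\otimes\psi\big[(1-c)^M\big],
\]
where the last step is FKG, since $(1-c)^M$ is increasing.

Finally, $\ell$ is clear if $T_\ell$ is not connected to distance $\ell/2$ in $\omega$, and likewise for $T'_\ell$ in $\omega'$. These events concern disjoint regions for different $\ell$. By (a) and FKG, each scale satisfies them with probability at least $c$ given the other regions. So $M$ dominates a binomial variable with $\lfloor\log_8(R/3r)\rfloor$ trials and success probability $c$, and the last expectation is at most $C(r/R)^c$.
\end{proof}

By Lemma~\ref{lem:annulus}, we may fix an integer $\rho\ge16$ and a real $\alpha>1$ such that
\begin{equation}\label{eq:cost}
\psi[D_1]^3\le\rho^{-\alpha}\quad\text{and}\quad2\,\psi\otimes\psi[D_2]\le\rho^{-\alpha}\qquad\text{whenever }R/r=\rho/2.
\end{equation}
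The first of these inequalities is the only place where we need three pages rather than two.

\subsection{Proof of Theorem~\ref{thm:Ising}.}
Identify each edge of the spine with its left endpoint. Let $X$ be a set of $m\ge2$ such edges. Write $g_1,\dots,g_{m-1}$ for the gaps between its consecutive points, and $g:=\max_ig_i$.

\begin{lemma}\label{lem:count}
There are at least $\log_\rho(g\,g_1\cdots g_{m-1})-6m$ disjoint half-annuli of the form $y+A(2\rho^k,\rho^{k+1})$, each of which avoids the edges of $X$ and separates $X$ into two nonempty parts.
\end{lemma}

\begin{proof}
For each $k\ge0$ with $2\rho^{k+1}<g$, split $X$ into groups by cutting at the gaps larger than $2\rho^{k+1}$. To each group $Y$ of diameter less than $\rho^k$, associate the half-annulus $\min Y+A(2\rho^k,\rho^{k+1})$. It separates $Y$ from $X\setminus Y$. Its points are at $\ell^\infty$-distance in $(\rho^k,\rho^{k+1}]$ from $X$, so half-annuli with different $k$ are disjoint. Those with the same $k$ are disjoint because their centres are more than $2\rho^{k+1}$ apart.

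At scale $k$ there are $1+\#\{i:g_i>2\rho^{k+1}\}$ groups. Any $a\ge1$ exceeds $2\rho^{k+1}$ for at least $\log_\rho a-2$ values of $k\ge0$. The total number of groups is therefore at least $\log_\rho(g\,g_1\cdots g_{m-1})-2m$.

For a group of diameter at least $\rho^k$, the sum of $\min(1,g_i\rho^{-k})$ over its internal gaps is at least $1$. The number of such groups, over all scales, is thus at most
\[
\sum_i\ \sum_{k:\,2\rho^{k+1}\ge g_i}\min(1,g_i\rho^{-k})\le4m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ising}]
Fix $X$ and three non-crossing pairings of $X$ whose union is a connected graph on $X$. Give each pair of each pairing its own independent sample of $\bar\PP$. By Lemmas~\ref{lem:Griffiths} and~\ref{lem:decouple}, the probability that some contour with these pairings occurs is at most $z^m\mathbf P[\mathcal E]$. Here $\mathcal E$ is the event that each pair is joined by a curve which is closed in its own sample, the curves of each page being disjoint.

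Consider a half-annulus from Lemma~\ref{lem:count}, surrounding $Y\subset X$. In each pairing, the number of pairs joining $Y$ to $X\setminus Y$ has the parity of $|Y|$, and the corresponding curves cross the half-annulus.
\begin{itemize}
\item If $|Y|$ is odd, each of the three pairings has such a pair. On $\mathcal E$, the event $D_1$ holds for their three samples.
\item If $|Y|$ is even, then by connectedness some pairing has such a pair, and hence two. On $\mathcal E$, the two curves contain disjoint crossings of the half-annulus, one to the left of the other. So $D_2$ holds for the two samples, in one of the two possible orders.
\end{itemize}
In both cases the event is decreasing and depends only on the edges of the half-annulus. Given all the other edges, the samples dominate independent copies of $\psi$ there. By \eqref{eq:cost}, the event has conditional probability at most $\rho^{-\alpha}$. Since the half-annuli are disjoint,
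\[
\mathbf P[\mathcal E]\le\rho^{6\alpha m}\,(g\,g_1\cdots g_{m-1})^{-\alpha}.
\]

There are at most $2^m$ non-crossing pairings of $X$ in each page. Given the gaps, at most $mg$ positions of $X$ have walls on both sides of the origin. With $\zeta(\alpha)=\sum_{j\ge1}j^{-\alpha}<\infty$, we conclude that
\[
\mu[\sigma_0=-1]\le\sum_{m\ge2}(8z\rho^{6\alpha})^m\sum_{g_1,\dots,g_{m-1}\ge1}\frac{mg}{(g\,g_1\cdots g_{m-1})^{\alpha}}\le\sum_{m\ge2}m\big(8z\rho^{6\alpha}\zeta(\alpha)\big)^m.
\]
The right-hand side does not depend on $n$ and tends to $0$ with $z$. Hence $m_3(2,J)\to\frac12$ as $J\to\infty$.
\end{proof}

\end{document}
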